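\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{Exa}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\LtR}{L^2(\RR)}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\NSG}{\mathcal{G}(\mathbf{g},\mathbf{b})}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Sharp overlap and sampling conditions for Walnut-like representations\\
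of inverse nonstationary Gabor frame operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when the inverse frame operator of a nonstationary Gabor frame is a convergent sum of weighted translations. Holighaus obtained such a Walnut-like representation when at most two windows overlap, each support is shorter than two modulation periods, and further spacing conditions hold. We show that overlap two suffices by itself. The windows need not have compact support, the frequency steps are arbitrary, and the series converges absolutely with bound $3/A$, where $A$ is the lower frame bound. For supports of length at most two periods, we prove absolute convergence when any fixed number of consecutive windows overlap. In both cases we describe the canonical dual frame. The two thresholds are sharp: if both are exceeded, by however little, the representation can fail even on test functions. For regular Gabor frames we also find the exact support length up to which the canonical dual window is always compactly supported.
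\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is concerned with inverting the frame operators of adaptive time-frequency systems, in the range where these operators are no longer diagonal.

Write $\bT_xf(t)=f(t-x)$ and $\bM_\xi f(t)=e^{2\pi i\xi t}f(t)$. The \emph{Gabor system} $\mathcal G(g,a,b)$ consists of the functions $\bM_{mb}\bT_{na}g$, $m,n\in\ZZ$. Its frame operator $\bS$ is a sum of weighted translations by multiples of $1/b$, as shown by Walnut~\cite{Wal}. If $g$ lives on an interval of length $1/b$, only the diagonal term remains. This is the \emph{painless case} of~\cite{DGM}. For longer windows, compactly supported duals were studied by B\"olcskei~\cite{Bol}, by Christensen, Kim and Kim~\cite{CKK} and by Stoeva~\cite{Sto}.

A \emph{nonstationary Gabor} (NSG) system $\NSG$ lets both the window and the frequency step vary~\cite{BDJHV}. Given $g_n\in\LtR$ and $b_n>0$, its elements are
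\[
 g_{m,n}=\bM_{mb_n}g_n,\qquad m,n\in\ZZ .
\]
We call $p_n=b_n^{-1}$ the \emph{period} of the $n$-th window. The frame operator still has a Walnut representation~\cite{DM1}. The canonical dual frame, however, need not be an NSG system, so there is no formal reason for $\bS^{-1}$ to have a similar form.

Holighaus~\cite[Theorem 3]{Hol} proved that $\bS^{-1}$ is a sum of weighted translations if $\supp(g_n)=[c_n,d_n]$ and, for some $\epsilon>0$ and all $n$,
\begin{equation}\label{eq:hol}
 d_{n-1}\le c_{n+1},\qquad
 \max\Big\{\frac{d_n-c_n}{2},\ c_{n+1}-c_n,\ d_n-d_{n-1}\Big\}+\epsilon\le p_n<d_n-c_n .
\end{equation}
He deduced the support and phase structure of the canonical dual, and left open the case of higher overlap, coarser frequency sampling, or both.

The closest other result that we know is the Wiener lemma of Balan, Christensen, Krishtal, Okoudjou and Romero~\cite{BCKOR}, which extends~\cite{KO}. It says that if $\sum_xw_x\bT_x$ is invertible on $\LtR$ and $\sum_x\|w_x\|_\infty<\infty$, then the inverse has an expansion of the same kind. This covers NSG frames with uniformly bounded support lengths and finitely many different steps $b_n$. With infinitely many steps the summability hypothesis generally fails, even under~\eqref{eq:hol}. D\"orfler and Matusiak~\cite{DM1,DM2} construct NSG frames and approximate duals beyond the painless case. Romero, van Velthoven and Voigtlaender~\cite{RVV} invert the frame operator on Besov-type spaces, assuming smoothness and sufficiently dense sampling.

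Our main result, Theorem~\ref{thm:main}, gives an absolutely convergent representation of $\bS^{-1}$ for every NSG frame in either of the following classes.
\begin{itemize}
\item[(a)] At almost every point at most two windows are non-zero. Nothing else is assumed about the supports or the steps.
\item[(b)] Each $g_n$ lives on an interval of length $2p_n$, and $g_ng_{n'}=0$ when $|n-n'|$ exceeds some fixed number.
\end{itemize}
Each class contains all frames satisfying~\eqref{eq:hol}. Theorem~\ref{thm:sharp} shows that the two relaxations cannot be combined. For every $\eta>0$ there is an NSG frame with $\supp(g_n)\subseteq[n,n+2+\eta]$ and $1\le p_n\le1+\eta$ whose inverse frame operator has no Walnut-like representation on $C_c^\infty(\RR)$. For $\eta=0$, both (a) and (b) would apply.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:walnut} reduces sums of weighted translations to matrices. Regular Gabor frames are treated in Section~\ref{sec:regular}. Section~\ref{sec:nsg} states the main theorem, compares it with~\cite{Hol} and proves its sharpness. The proof of the main theorem occupies Section~\ref{sec:proof}, and Section~\ref{sec:concl} lists what remains open.

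\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the norm of $L^2$ or $\ell^2$, $\|\cdot\|_{op}$ for the operator norm, and $\chi_E$ for the characteristic function of $E$. The system $\NSG$ is a \emph{frame} with bounds $0<A\le B<\infty$ if
\[
 A\|f\|^2\le\sum_{m,n}|\langle f,g_{m,n}\rangle|^2\le B\|f\|^2,\qquad f\in\LtR .
\]
Its \emph{frame operator} is $\bS f=\sum_{m,n}\langle f,g_{m,n}\rangle g_{m,n}$, and its \emph{canonical dual} consists of the functions $\widetilde{g_{m,n}}=\bS^{-1}g_{m,n}$. The frame operator of the canonical dual is $\bS^{-1}$. For a Gabor frame $\mathcal G(g,a,b)$, the canonical dual is $\mathcal G(\tilde g,a,b)$ with $\tilde g=\bS^{-1}g$.

The system has \emph{overlap at most $L$} if, for almost every $t$, at most $L$ of the numbers $g_n(t)$ are non-zero. Throughout, $\Gamma$ is the countable subgroup of $\RR$ generated by the periods $p_n$. We fix Borel representatives of all functions. Every null set lies in a $\Gamma$-invariant null set, so we may discard exceptional points together with their cosets.

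For a matrix $H$ with countable index sets, $|H|$ is the matrix of the absolute values of its entries. The symbol $\preceq$ denotes entrywise inequality, whereas $\le$ between Hermitian matrices refers to quadratic forms. We have $|HH'|\preceq|H||H'|$, and $|H|\preceq H'$ implies $\|H\|_{op}\le\|H'\|_{op}$. If $H$ is Hermitian, then $\||H|\|_{op}$ is the supremum of $\langle|H|y,y\rangle$ over finitely supported unit vectors $y$ with non-negative entries. By Schur's test, it is at most the supremum of the row sums of $|H|$.

\section{Walnut and Walnut-like representations}\label{sec:walnut}

Following~\cite{Hol}, a \emph{Walnut-like representation} of a bounded operator $\bW$ on a dense subspace $X\subseteq\LtR$ is an identity
\begin{equation}\label{eq:wl}
 \bW f=\sum_{\lambda\in\Lambda}w_\lambda\bT_{a_\lambda}f,\qquad f\in X,
\end{equation}
where $\Lambda$ is countable, $w_\lambda\in L^\infty(\RR)$, $a_\lambda\in\RR$, and the series converges unconditionally. Our positive results give the following stronger property.

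\begin{Def}
For a family $w=(w_x)_{x\in\Gamma}$ of measurable functions, set
\[
 \|w\|_{abs}=\sup_{\|f\|\le1}\Big\|\sum_{x\in\Gamma}|w_x\bT_xf|\Big\| .
\]
The class $\mathcal W$ consists of the operators $\bW=\sum_xw_x\bT_x$ with $\|w\|_{abs}<\infty$.
\end{Def}

For $\bW\in\mathcal W$ and any $f\in\LtR$, the series converges absolutely almost everywhere and, by dominated convergence, unconditionally in $\LtR$. Also $\|w_x\|_\infty\le\|w\|_{abs}$.

To any family $w$ we attach the kernel $W(s,s')=w_{s-s'}(s)$ and the \emph{fibers}
\[
 W[t]=\big(W(s,s')\big)_{s,s'\in t+\Gamma},\qquad t\in\RR .
\]
For frame operators these correspond to the dual Gramians of Ron and Shen~\cite{RS}. Since $\Gamma$ is usually dense, $\LtR$ does not decompose along its cosets. Norms can nevertheless be computed on the fibers. The proof combines Fell's absorption argument with conjugation by modulations, which is also used in~\cite{BCKOR}.

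\begin{Lem}\label{lem:fiber}
Let $w=(w_x)_{x\in\Gamma}$ be a family of measurable functions.
\begin{itemize}
\item[(i)] $\|w\|_{abs}=\esssup_t\||W[t]|\|_{op}$, the value $\infty$ being allowed.
\item[(ii)] If this number is finite, then $\|\bW\|_{op}=\esssup_t\|W[t]\|_{op}$.
\end{itemize}
\end{Lem}

\begin{proof}
We first prove the identity in (ii), assuming that both sides of (i) are finite. On $L^2(\RR\times\Gamma)$ consider
\[
 \widetilde\bW F(s,y)=\sum_{x\in\Gamma}w_x(s)F(s-x,y-x).
\]
The substitution $s=t+y$ turns $\widetilde\bW$ into the direct integral of the matrices $W[t]$ over $t\in\RR$. The Fourier transform in $y$ turns it into the direct integral of
\[
 \bW_\gamma=\sum_{x\in\Gamma}\gamma(x)w_x\bT_x
\]
over the compact metrizable dual $\widehat\Gamma$ of the discrete group $\Gamma$. Both statements are clear for finite sums and pass to the limit by dominated convergence. Hence
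$\esssup_t\|W[t]\|_{op}=\esssup_\gamma\|\bW_\gamma\|_{op}$.

By dominated convergence, $\gamma\mapsto\bW_\gamma$ is strongly continuous, so the sets $\{\gamma:\|\bW_\gamma\|_{op}\le c\}$ are closed. The last essential supremum therefore equals the supremum over any dense subset of $\widehat\Gamma$. The characters $\gamma(x)=e^{2\pi i\xi x}$, $\xi\in\RR$, form a subgroup that separates the points of $\Gamma$, so they are dense. For them $\bW_\gamma=\bM_\xi\bW\bM_{-\xi}$, which has norm $\|\bW\|_{op}$. This proves the identity.

Now apply it to the families $\min\{|w_x|,j\}$, restricted to finite sets of indices $x$ that increase to $\Gamma$. Monotone convergence as $j\to\infty$ gives (i), and (ii) follows.
\end{proof}

By (ii), an operator in $\mathcal W$ determines its weights. By Fubini's theorem, $\mathcal W$ is an algebra, and the fibers of a product are the products of the fibers. We need the Walnut representation, cf.~\cite{DM1}, in the following form.

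\begin{Pro}\label{pro:walnut}
Let $\NSG$ be a frame with bounds $A,B$ and overlap at most $L<\infty$. Then $\bS\in\mathcal W$, with kernel
\begin{equation}\label{eq:kernel}
 S(s,s')=\sum_{n:\ s-s'\in p_n\ZZ}p_n\,g_n(s)\overline{g_n(s')} .
\end{equation}
For almost every $t$ we have $AI\le S[t]\le BI$ and $S[t]=C^*C$. Here the columns of $C$ are indexed by $s\in t+\Gamma$, its rows by the pairs $(n,Y)$ with $Y$ a coset of $p_n\ZZ$ in $t+\Gamma$, and
\begin{equation}\label{eq:C}
 C\big((n,Y),s\big)=\sqrt{p_n}\;\overline{g_n(s)}\,\chi_Y(s).
\end{equation}
\end{Pro}

\begin{proof}
Let $\Pi_nh=\sum_k\bT_{kp_n}h$ denote periodization. Parseval's identity gives
\begin{equation}\label{eq:pars}
 \langle\bS f,f\rangle=\sum_np_n\int_0^{p_n}|\Pi_n(f\overline{g_n})|^2 .
\end{equation}
Taking $f=g_n\chi_E$ with an arbitrary $p_n$-periodic measurable set $E$, we find $p_n\Pi_n|g_n|^2\le B$ almost everywhere. By the Cauchy--Schwarz inequality,
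\[
 \sum_np_n\int_0^{p_n}\big(\Pi_n|fg_n|\big)^2\le B\sum_n\int_{\{g_n\ne0\}}|f|^2\le LB\|f\|^2 .
\]
The left-hand side is the quadratic form at $|f|$ of the kernel~\eqref{eq:kernel} with every $g_n$ replaced by $|g_n|$. So~\eqref{eq:kernel} defines an element of $\mathcal W$, and unfolding~\eqref{eq:pars} shows that this element is $\bS$. The fibers are Hermitian, and Lemma~\ref{lem:fiber}(ii), applied to $\bS-\frac{A+B}2\bI$, gives their bounds. The factorization is a restatement of~\eqref{eq:kernel}.
\end{proof}

We also record a classical fact about tridiagonal matrices.

\begin{Lem}\label{lem:tri}
Let $H$ be a tridiagonal matrix on an interval of $\ZZ$ with $AI\le H\le BI$. Then $\||H^{-1}|\|_{op}=\|H^{-1}\|_{op}$. For $i<j$, we have $H^{-1}(i,j)\neq0$ if and only if $H(k,k+1)\ne0$ for all $i\le k<j$.
\end{Lem}

\begin{proof}
After conjugation by a diagonal unitary, the off-diagonal entries of $H$ are non-positive. Then $I-H/B$ has non-negative entries and norm less than one. Both claims follow from $H^{-1}=B^{-1}\sum_{l\ge0}(I-H/B)^l$.
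\end{proof}

\section{Results in the regular case}\label{sec:regular}

Let $\mathcal G(g,a,b)$ be a frame with $\supp(g)\subseteq[0,\ell]$, and put $p=1/b$. Here $\Gamma=p\ZZ$, and $\bS^{-1}\in\mathcal W$ is known from~\cite{KO}. The remaining question is whether the series is finite. Complementing~\cite{CKK}, Holighaus~\cite[Theorem 2]{Hol} showed that it is finite, and that $\tilde g$ has compact support, if $ab<1$ and $\ell\le2a$. B\"olcskei~\cite{Bol} gave a criterion for individual windows when $ab$ is rational. We determine the lengths $\ell$ for which the conclusion holds for all windows.

Let $\rho$ be the infimum of the positive elements of $a\ZZ+p\ZZ$. Thus $\rho=0$ if and only if $ab$ is irrational.

\begin{Thm}\label{thm:regular}
Let $a,b,\ell>0$ with $ab\le1$, and put $\sigma=a+p-\ell$.
\begin{itemize}
\item[(i)] Suppose that $\sigma>0$ and $\sigma\ge\rho$. Let $K\ge0$ be the least integer such that the points $0,p,\dots,Kp$ cut the circle $\RR/a\ZZ$ into arcs of length at most $\sigma$. Then every frame $\mathcal G(g,a,b)$ with $\supp(g)\subseteq[0,\ell]$ satisfies
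\[
 \bS^{-1}=\sum_{|k|\le K}\omega_{kp}\bT_{kp},\qquad\supp(\tilde g)\subseteq[-Kp,\ell+Kp].
\]
\item[(ii)] In all other cases there is a frame $\mathcal G(g,a,b)$ with $\supp(g)\subseteq[0,\ell]$ for which $\tilde g$ is not compactly supported.
\end{itemize}
\end{Thm}

\begin{proof}
In (ii) we may replace $\ell$ by $\min\{\ell,a+p\}$. So in both parts $\sigma\ge0$ and $\ell\le2p$. By~\eqref{eq:kernel}, almost every fiber is tridiagonal, and $S(t,t+p)=0$ unless $t\in E:=[0,\ell-p]+a\ZZ$. By Lemmas~\ref{lem:fiber} and~\ref{lem:tri}, $\bS^{-1}$ belongs to $\mathcal W$ and has fibers $S[t]^{-1}$.

(i) Modulo $a$, the non-negative multiples of $p$ are dense if $\rho=0$ and equally spaced at distance $\rho$ otherwise. So $K$ exists. If $\ell\le p$, then $\bS$ is diagonal. Otherwise the complement of $E$ is, modulo $a$, an open arc of length $\sigma$. For all but countably many $t$, it contains one of the points $t,t+p,\dots,t+Kp$. By Lemma~\ref{lem:tri}, $\omega_{kp}=0$ for $|k|>K$. The support of $\tilde g=\bS^{-1}g$ is then as stated.

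(ii) Now $\sigma=0$ or $0<\sigma<\rho\le a$, so $\ell>p\ge a$. Take $g=\chi_{[0,a[}+\theta\chi_{[a,\ell]}$. The first characteristic function generates a tight frame and the second a Bessel sequence, so $g$ generates a frame for small $\theta>0$. Moreover, $S(t,t+p)>0$ on $E$. We have $t+p\ZZ\subseteq E$ for all $t$ outside $]\ell-p,a[\,+\,a\ZZ+p\ZZ$, and these $t$ form a set of positive measure. By Lemma~\ref{lem:tri}, no weight $\omega_{kp}$ vanishes almost everywhere. If $\tilde g$ had compact support, then Proposition~\ref{pro:walnut}, applied to $\mathcal G(\tilde g,a,b)$, would leave only finitely many non-zero weights.
\end{proof}

If $ab<1$ and $\ell\le2a$, then $\sigma\ge p-a>0$ and $p-a\ge\rho$, so (i) covers the range treated in~\cite{Hol}. For small $ab$ it allows arbitrarily high overlap. The threshold $a+p-\rho$ is the one familiar from the periodicity theorem of Fine and Wilf~\cite{FW}.

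\section{Nonstationary Gabor frames}\label{sec:nsg}

We begin with the result that we extend. For $n\in\ZZ$ and $k\in\NN$, put
\[
 B^\pm_{n,k}=\sum_{j=0}^{k-1}p_{n\pm j},\qquad
 I^-_{n,k}=[c_n,\,d_{n+k-1}-B^+_{n,k}],\qquad
 I^+_{n,k}=[c_{n-k+1}+B^-_{n,k},\,d_n].
\]

\begin{Thm}[Holighaus {\cite[Theorem 3]{Hol}}]\label{thm:hol}
Let $\NSG$ be a frame with $\supp(g_n)=[c_n,d_n]$ that satisfies~\eqref{eq:hol}.
\begin{itemize}
\item[(i)] There are weights with $\supp(\omega_{n,\pm k})\subseteq I^\mp_{n,k}$ such that, on $\LtR$,
\[
 \bS^{-1}=\omega_0\bI+\sum_{n\in\ZZ}\sum_{k\in\NN}\big(\omega_{n,k}\bT_{-B^+_{n,k}}+\omega_{n,-k}\bT_{B^-_{n,k}}\big).
\]
\item[(ii)] The function $\widetilde{g_{m,n}}$ vanishes outside the intervals $[c_n,d_n]$, $I^-_{n-k,k}$ and $I^+_{n+k,k}$, $k\in\NN$.
\item[(iii)] On these intervals it equals $\bM_{mb_n}\widetilde{g_{0,n}}$ times $1$, $\exp(2\pi imb_nB^+_{n-k,k})$ and $\exp(-2\pi imb_nB^-_{n+k,k})$, respectively.
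\item[(iv)] For fixed $n$, only finitely many $I^\pm_{n,k}$ are non-empty. Their number is bounded in $n$ if $d_n-c_n-p_n$ is bounded.
\end{itemize}
\end{Thm}

For general windows, a graph takes the place of these intervals.

\begin{Def}
Two distinct points $s,s'\in\RR$ are \emph{linked} if there is an $n$ with $s-s'\in p_n\ZZ$ and $g_n(s)g_n(s')\ne0$. We write $\dist(s,s')\in\NN_0\cup\{\infty\}$ for the least number of links in a chain from $s$ to $s'$. The points are \emph{connected} if this number is finite.
\end{Def}

\begin{Thm}\label{thm:main}
Let $\NSG$ be a frame with bounds $A,B$. Assume one of the following.
\begin{itemize}
\item[(a)] The overlap is at most two.
\item[(b)] Each $g_n$ is supported in an interval of length $2p_n$, and there is an $L\in\NN$ such that $g_ng_{n'}=0$ almost everywhere whenever $|n-n'|\ge L$.
\end{itemize}
Then the statements below hold, with $\kappa=3$ in case (a), and with $\kappa$ depending only on $L$ and $B/A$ in case (b).
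\begin{itemize}
\item[(i)] The operator $\bS^{-1}$ belongs to $\mathcal W$. For all $f\in\LtR$,
\[
 \bS^{-1}f=\sum_{x\in\Gamma}\omega_x\bT_xf,\qquad
 \Big\|\sum_{x\in\Gamma}|\omega_x\bT_xf|\Big\|\le\frac\kappa A\|f\| .
\]
\item[(ii)] For almost every $t$ and all $k\in\NN$,
\[
 \Big(\sum_{x:\ \dist(t,t-x)\ge k}|\omega_x(t)|^2\Big)^{1/2}\le\frac1A\Big(\frac{B-A}{B+A}\Big)^k .
\]
In particular, $\omega_x(t)=0$ unless $t$ is connected to $t-x$, and $\widetilde{g_{m,n}}(t)=0$ unless $t$ is connected to a point where $g_n\ne0$.
\item[(iii)] For $[x]\in\Gamma/p_n\ZZ$ put $h_{n,[x]}=\sum_{y\in x+p_n\ZZ}\omega_y\bT_yg_n$. Then, for all $m,n$,
\[
 \widetilde{g_{m,n}}=\bM_{mb_n}\sum_{[x]}e^{-2\pi imb_nx}\,h_{n,[x]},\qquad
 \Big\|\sum_{[x]}|h_{n,[x]}|\Big\|\le\frac\kappa A\|g_n\| .
\]
\end{itemize}
\end{Thm}

The main assertion is (i). Part (iii) says that all dual atoms with the same $n$ are assembled from the same pieces, with only the phases depending on $m$, and that they have a common envelope in $\LtR$. Compact support of the dual atoms cannot be expected in this generality. Indeed, the frame in Theorem~\ref{thm:regular}(ii) with $ab=1$ and $\ell=2a$ satisfies both (a) and (b).

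In the setting of Theorem~\ref{thm:hol}, the graph is a union of paths. This recovers the explicit formulas and gives the best possible constant.

\begin{Cor}\label{cor:hol}
Let $\NSG$ be a frame with $\supp(g_n)\subseteq[c_n,d_n]$ that satisfies~\eqref{eq:hol} with $\epsilon=0$. Then Theorem~\ref{thm:hol}(i)--(iii) hold, and Theorem~\ref{thm:main} holds with $\kappa=1$.
\end{Cor}

\begin{proof}
We have $c_{n+1}\le c_n+p_n<d_n\le c_{n+2}$. So the overlap is at most two, and the intervals $J_n=[c_n,d_{n-1}]$ are arranged in increasing order with disjoint interiors. Discard the cosets of all endpoints. Every link then has the form $\{t,t+p_n\}$ with
\[
 t\in[c_n,d_n-p_n]\subseteq J_n,\qquad t+p_n\in[c_n+p_n,d_n]\subseteq J_{n+1}.
\]
Hence each connected component is a path through consecutive intervals $J_n$. Lemmas~\ref{lem:tri} and~\ref{lem:fiber} give $\kappa=1$.

To its right, a point $t\in J_n$ can only be connected to the points $t+B^+_{n,k}\in J_{n+k}$, and this requires $t\in I^-_{n,k}$. To its left, a point $t\in J_{n+1}$ can only be connected to the points $t-B^-_{n,k}\in J_{n-k+1}$, and this requires $t\in I^+_{n,k}$. By Theorem~\ref{thm:main}(i) and (ii), Theorem~\ref{thm:hol}(i) holds with $\omega_{n,k}=\chi_{J_n}\omega_{-B^+_{n,k}}$ and $\omega_{n,-k}=\chi_{J_{n+1}}\omega_{B^-_{n,k}}$, and Theorem~\ref{thm:hol}(ii) follows. On $[c_n,d_n]$, $I^-_{n-k,k}$ and $I^+_{n+k,k}$, the only class that contributes to Theorem~\ref{thm:main}(iii) is $[0]$, $[-B^+_{n-k,k}]$ and $[B^-_{n+k,k}]$, respectively. This gives Theorem~\ref{thm:hol}(iii).
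\end{proof}

The margin $\epsilon$ is needed only for Theorem~\ref{thm:hol}(iv), where it makes $I^\pm_{n,k}$ shrink by at least $\epsilon$ each time $k$ increases.

\begin{Exa}\label{ex:const}
In case (a), the constant $3$ cannot be replaced by a number below $2$. Take the windows $\chi_{[n,n+1[}$, $n\in\ZZ$, and one further window $\lambda\chi_{[0,k[}$, all with period $1$. The overlap is two, and $A=1$ is a lower frame bound. Every fiber contains the block $I+\lambda^2kP$, where $P$ is the orthogonal projection of $\CC^k$ onto the constant vectors. As $\lambda\to\infty$, its inverse tends to $I-P$, and $\||I-P|\|_{op}=2-2/k$.
\end{Exa}

\subsection{Sharpness of the conditions}

\begin{Thm}\label{thm:sharp}
For every $\eta\in\,]0,1[$ there is a frame $\NSG$ with bounded real windows and
\[
 \supp(g_n)\subseteq[n,n+2+\eta],\qquad1\le p_n\le1+\eta,
\]
such that $\bS^{-1}$ has no Walnut-like representation on any subspace containing $C_c^\infty(\RR)$. This remains true if unconditional $L^2$-convergence in~\eqref{eq:wl} is replaced by absolute convergence almost everywhere.
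\end{Thm}

The construction builds a product of Riesz type into $\bS^{-1}$. Its factors have supremum norm below one, while the absolute values of their coefficients sum to more than one. That absolute convergence can be lost under inversion is known for general matrices, see e.g.~\cite{Tes}. Here we must produce this effect with short windows on the line.

\begin{proof}
\emph{The windows.} Let $\delta=\eta/10$ and $\epsilon_j=5^{-j-1}\delta$ for $j\ge0$, so that $\sum_j2\epsilon_j=\delta/2$. Choose smooth functions $\psi,\tilde\psi$ with values in $[0,1]$ such that
\[
 \supp(\psi)\subseteq[2\delta,7\delta],\quad\psi=1\text{ on }[3\delta,6\delta],\qquad
 \supp(\tilde\psi)\subseteq[\delta,9\delta],\quad\tilde\psi=1\text{ on }[2\delta,8\delta].
\]
Define parameters by the following table, where $j\ge0$:
\[
\begin{array}{c|cccc}
 n&p_n&\alpha_n&\beta_n&\psi_n\\\hline
 n<0&1&0&0&0\\
 3j&1&1&1&\psi\\
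 3j+1&1+\epsilon_j&1&-1/4&\tilde\psi\\
 3j+2&1&1/2&0&\tilde\psi
\end{array}
\]
Put
\[
 g_n=p_n^{-1/2}\,\bT_n\big(\chi_{[0,1[}-\alpha_n\bT_{p_n}\psi_n-\beta_n\bT_{2p_n}\psi_n\big).
\]
The supports and periods are as required. The operator
\[
 \bV y=\sum_{n\ge0}(\alpha_n\bT_{p_n}+\beta_n\bT_{2p_n})(y\,\bT_n\psi_n)
\]
is bounded on $\LtR$. Since $p_n\ge1$, the functions $e_{m,n}=p_n^{-1/2}\bM_{mb_n}\chi_{[n,n+1[}$ form a frame with bounds $A=B=1$. Since $\bM_{mb_n}$ commutes with $\bT_{p_n}$, we have $g_{m,n}=(\bI-\bV)e_{m,n}$. Therefore
\begin{equation}\label{eq:fact}
 \bS=(\bI-\bV)(\bI-\bV)^* .
\end{equation}

\emph{The frame property.} Write $y_n=\chi_{[0,1[}\bT_{-n}y$, likewise $f_n$, and $\bZ_j=\bT_{\epsilon_j}$. The equation $(\bI-\bV)y=f$ says that $y_n=f_n$ for $n\le0$ and, for $j\ge0$,
\begin{equation}\label{eq:rec}
\begin{aligned}
 y_{3j+1}&=f_{3j+1}+\psi y_{3j},\\
 y_{3j+2}&=f_{3j+2}+\psi y_{3j}+\bZ_j(\tilde\psi y_{3j+1}),\\
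 y_{3j+3}&=f_{3j+3}+\tfrac12\tilde\psi y_{3j+2}-\tfrac14\bZ_j^2(\tilde\psi y_{3j+1}).
\end{aligned}
\end{equation}
These equations determine all $y_n$. As $\tilde\psi=1$ on the supports of $\psi$ and $\bZ_j\psi$, elimination gives
\[
 y_{3j+3}=P(\bZ_j)(\psi y_{3j})+F_j,\qquad P(z)=\tfrac12+\tfrac12z-\tfrac14z^2,
\]
with $\|F_j\|\le\|f_{3j+1}\|+\|f_{3j+2}\|+\|f_{3j+3}\|$. On the unit circle, $|P|^2$ equals
\[
 R(z)=\sum_{|k|\le2}R_kz^k=\frac{9+2(z+z^{-1})-2(z^2+z^{-2})}{16}.
\]
This Laurent polynomial has the two properties we need:
\begin{equation}\label{eq:R}
 R(e^{i\vartheta})=\frac{13+4\cos\vartheta-8\cos^2\vartheta}{16}\le\frac{27}{32}<1,
 \qquad\sum_k|R_k|=\frac{17}{16}>1 .
\end{equation}
The first gives $\|y_{3j+3}\|\le\sqrt{27/32}\,\|y_{3j}\|+\|F_j\|$. Hence $(\|y_{3j}\|)_j\in\ell^2$, and $y\in\LtR$ by~\eqref{eq:rec}. So $\bI-\bV$ is bijective, and $\NSG$ is a frame.

\emph{The inverse on a short interval.} Let $f$ be supported in $[3\delta,5\delta]$. By induction, all $y_n$ are supported in $[3\delta,11\delta/2]$, where both cut-off functions equal one. Thus $y_n=0$ for $n<0$, and
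\[
 y_{3j}=y_{3j+1}=\prod_{i<j}P(\bZ_i)f,\qquad y_{3j+2}=(\bI+\bZ_j)y_{3j}.
\]
By~\eqref{eq:fact}, $\langle\bS^{-1}f,f'\rangle=\langle(\bI-\bV)^{-1}f,(\bI-\bV)^{-1}f'\rangle$. Let $f'$ also be supported in $[3\delta,5\delta]$, and put $Q(z)=4+z+z^{-1}$, which equals $2+|1+z|^2$ on the unit circle. We obtain
\begin{equation}\label{eq:local}
 \bS^{-1}f=\sum_{j\ge0}Q(\bZ_j)\prod_{i<j}R(\bZ_i)f\qquad\text{a.e.\ on }[3\delta,5\delta].
\end{equation}
The operator series converges in norm by~\eqref{eq:R}.

Fix $f\in C_c^\infty(]3\delta,5\delta[)$ with $f=1$ on $[13\delta/4,19\delta/4]$, and let $U=[15\delta/4,17\delta/4]$. Every translation $\bT_x$ in~\eqref{eq:local} has $|x|\le\delta/2$, so $\bM_\xi\bT_x\bM_{-\xi}f=e^{2\pi ix\xi}$ on $U$. Applying~\eqref{eq:local} to $\bM_{-\xi}f$, we find for every $\xi\in\RR$ that
\begin{equation}\label{eq:Theta}
 \bM_\xi\bS^{-1}\bM_{-\xi}f=\Theta(\xi):=\sum_{j\ge0}Q(z_j)\prod_{l<j}R(z_l)\quad\text{a.e.\ on }U,
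 \qquad z_j=e^{2\pi i\epsilon_j\xi}.
\end{equation}

\emph{Divergence.} The series for $\Theta$ converges uniformly, so its Bohr coefficients
\[
 \widehat\Theta(x)=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T\Theta(\xi)e^{-2\pi ix\xi}\,d\xi
\]
can be computed term by term. A finite sum $\sum_lk_l\epsilon_l$ with integers $|k_l|\le2$ determines its digits $k_l$, by uniqueness of balanced expansions in base five. Take $x=\sum_{l<j}k_l\epsilon_l+2\epsilon_j$. As $Q$ has degree one, only the terms of index larger than $j$ contribute, and
\[
 \widehat\Theta(x)=\Big(\prod_{l<j}R_{k_l}\Big)R_2\sum_{r\ge0}4R_0^r=-\frac87\prod_{l<j}R_{k_l}.
\]
Summing over the digits gives $\sum_x|\widehat\Theta(x)|\ge\frac87(17/16)^j$ for every $j$. Hence $\sum_x|\widehat\Theta(x)|=\infty$.

Suppose now that~\eqref{eq:wl} holds for $\bS^{-1}$ on $C_c^\infty(\RR)$. Then, for each $\xi$,
\[
 \Theta(\xi)=\sum_\lambda e^{2\pi ia_\lambda\xi}\,w_\lambda\bT_{a_\lambda}f\qquad\text{a.e.\ on }U .
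\]
If the convergence is unconditional in $L^2$, average over $U$. If it is absolute almost everywhere, evaluate at a point of $U$ where the series converges absolutely and the identity holds for all rational $\xi$, and extend to all $\xi$ by continuity. In both cases $\Theta(\xi)=\sum_\lambda u_\lambda e^{2\pi ia_\lambda\xi}$ with $\sum_\lambda|u_\lambda|<\infty$. This forces $\sum_x|\widehat\Theta(x)|<\infty$, a contradiction.
\end{proof}

\begin{Rem}
Smoothness of the windows does not restore the representation. Choose $\varphi\in C_c^\infty(]0,1[)$ with $0\le\varphi\le1$, $\varphi=1$ on $[\delta,\eta]$ and $\sqrt{1-\varphi^2}$ smooth. The function $(1-\sum_n\bT_n\varphi^2)^{1/2}$ splits into smooth pieces supported in $[n+\eta,n+1+\delta]$. These pieces, with period $1$, and the windows $p_n^{-1/2}\bT_n\varphi$, with period $p_n$, generate a painless frame with bounds $A=B=1$. Its image under $\bI-\bV$ is an NSG frame with windows in $C_c^\infty(\RR)$, overlap at most three, and the same frame operator~\eqref{eq:fact}.
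\end{Rem}

\section{Proof and discussion of Theorem~\ref{thm:main}}\label{sec:proof}

The two hypotheses restrict the matrix $C$ in~\eqref{eq:C} in transposed ways. Under (a) each column has at most two non-zero entries, and under (b) each row does. We prove one lemma for each case.

In the first case, the lower frame bound forces the underlying graph to be almost a forest. The barycenter argument in Step~2 is borrowed from the theory of nonlinear spectral gaps, where it shows that the Izeki--Nayatani invariant of a tree vanishes~\cite{IN}.

\begin{Lem}\label{lem:columns}
Let $E,V$ be countable sets and $C:\ell^2(E)\to\ell^2(V)$ a bounded matrix with at most two non-zero entries in each column. If $H=C^*C\ge AI$ with $A>0$, then $\||H^{-1}|\|_{op}\le3/A$.
\end{Lem}

\begin{proof}
\emph{Step 1: reduction.} Let $\Pi_j$ be the coordinate projections onto finite sets increasing to $E$. The matrices $H_j=\Pi_jH\Pi_j+A(I-\Pi_j)\ge AI$ converge strongly to $H$. Hence $H_j^{-1}-H^{-1}=H_j^{-1}(H-H_j)H^{-1}$ tends to zero strongly, and so entrywise. It therefore suffices to treat finite $E$.

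Delete the zero rows. Regard the remaining rows as vertices, and each column as an edge joining the rows in which it is non-zero. A column with one non-zero entry is a loop. The matrix $H$ is block diagonal with respect to the components of this multigraph, so we may assume that the multigraph is connected. Since $C$ is injective, $\#E\le\#V$. Thus we have a tree, or a tree with one extra edge or loop.

\emph{Step 2: for a tree, $\||H^{-1}|\|_{op}\le2/A$.} Here $\#V=\#E+1$, so $\ker C^*$ is spanned by a unit vector $\phi$. If $\phi$ vanished at one vertex, the equations $C^*\phi=0$ would make it vanish at all neighbours, and hence everywhere. So $\mu_v=|\phi_v|^2$ is a strictly positive probability vector.

Orient the edges. For $F\in\CC^V$ and an edge $e$ from $u$ to $v$, the equation $C^*\phi=0$ gives
\[
 \big(C^*(F\phi)\big)_e=r_e(F_u-F_v),\qquad r_e=\overline{C(u,e)}\,\phi_u\ne0 .
\]
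Every $z\in\CC^E$ has the form $z=C^*(F\phi)$. Since $CH^{-1}C^*$ is the orthogonal projection onto $\phi^\perp$,
\begin{equation}\label{eq:var}
 \langle H^{-1}z,z\rangle=\sum_v\mu_v|F_v|^2-\Big|\sum_v\mu_vF_v\Big|^2=\frac12\sum_{u,v}\mu_u\mu_v|F_u-F_v|^2 .
\end{equation}
Let $[u,v]$ be the set of edges on the path from $u$ to $v$. Then $F_u-F_v=\sum_{e\in[u,v]}\pm z_e/r_e$, with signs independent of $z$. Comparing coefficients in~\eqref{eq:var} yields
\begin{equation}\label{eq:entries}
 |H^{-1}(e,e')|\le\frac1{2|r_er_{e'}|}\sum_{u,v:\ e,e'\in[u,v]}\mu_u\mu_v .
\end{equation}

Fix $y\in\,]0,\infty[^E$. Replace each edge $e$ by a segment of length $y_e/|r_e|$, to obtain a compact metric tree $(\mathcal T,d)$. Let $o\in\mathcal T$ minimize $\Phi(o)=\sum_v\mu_vd(v,o)^2$. By~\eqref{eq:entries} and $d(u,v)^2\le2d(u,o)^2+2d(v,o)^2$,
\begin{equation}\label{eq:Phi}
 \langle|H^{-1}|y,y\rangle\le\frac12\sum_{u,v}\mu_u\mu_vd(u,v)^2\le2\Phi(o).
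\end{equation}
Let $\mathcal T_i$ be the components of $\mathcal T\setminus\{o\}$, and put $a_i=\sum_{v\in\mathcal T_i}\mu_vd(v,o)$. The derivative of $\Phi$ at $o$ in the direction of $\mathcal T_i$ is $2(\sum_{j\ne i}a_j-a_i)$, and it is non-negative. So no $a_i$ exceeds the sum of the others. The $a_i$ are therefore the side lengths of a closed, possibly degenerate, plane polygon. That is, $\sum_ia_i\zeta_i=0$ for suitable $\zeta_i\in\CC$ with $|\zeta_i|=1$.

Set $F_v=\zeta_id(v,o)$ for $v\in\mathcal T_i$, and $F_o=0$ if $o$ is a vertex. Then $\sum_v\mu_vF_v=0$ and $|F_u-F_v|\le d(u,v)$. Consequently $z=C^*(F\phi)$ satisfies $|z_e|\le y_e$, and~\eqref{eq:var} gives
\[
 \Phi(o)=\langle H^{-1}z,z\rangle\le\|y\|^2/A .
\]
Together with~\eqref{eq:Phi} and continuity in $y$, this proves the claim.

\emph{Step 3: one extra edge.} Delete the extra column of $C$, and let $H_0\ge AI$ be the corresponding principal submatrix of $H$, possibly empty. The Schur complement formula gives
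\[
 H^{-1}=(H_0^{-1}\oplus0)+ww^*
\]
for some vector $w$. As $ww^*\le H^{-1}$, we have $\||ww^*|\|_{op}=\|w\|^2\le1/A$. Step~2 applies to $H_0$, and the two bounds add up to $3/A$.
\end{proof}

In case (b), a component of the link graph may contain many cycles and involve infinitely many different periods. We cut it into pieces of polynomial growth, where a standard Cauchy--Schwarz estimate applies, cf.~\cite{Hul}. The paths that cross a cut are controlled by the comparison matrix of $S[t]$. Its positivity is the easy half of the characterization of matrices of factor width two in~\cite{BCPT}.

\begin{Lem}\label{lem:rows}
Under hypothesis (b) of Theorem~\ref{thm:main}, there is a $\kappa=\kappa(L,B/A)$ such that $\||S[t]^{-1}|\|_{op}\le\kappa/A$ for almost every $t$.
\end{Lem}

\begin{proof}
Discard the exceptional cosets, including those of the endpoints of the supporting intervals. Fix $t$ and write $H=S[t]=C^*C$. A row $(n,Y)$ of $C$ has at most two non-zero entries, and two such entries lie at distance $p_n$. Put
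\[
 N=I-\frac H{2B},\qquad P=|N|,\qquad r=1-\frac A{2B},
\]
so that $\|N\|_{op}\le r<1$. We shall find a $k$ with $\||N^k|\|_{op}<1$.

\emph{Step 1: $0\le P\le I$.} Let $D\le BI$ be the diagonal part of $H$. Apply $2|\alpha\beta y_sy_{s'}|\le|\alpha y_s|^2+|\beta y_{s'}|^2$ to each row of $C$ with entries $\alpha,\beta$ at $s,s'$. This gives $\big|\langle|H-D|y,y\rangle\big|\le\langle Dy,y\rangle$ for finitely supported $y$. Hence $0\le D-|H-D|\le2BI$. The claim follows, since $P=I-(D-|H-D|)/(2B)$.

\emph{Step 2: cutting the fiber.} For $s\in t+\Gamma$, let $\nu(s)$ be the least $n$ with $g_n(s)\ne0$. It exists because $H(s,s)\ge A$ and the overlap is finite. If $s\ne s'$ and $N(s,s')\ne0$, then there is an $n$ with
\begin{equation}\label{eq:step}
 s-s'=\pm p_n,\qquad n-L<\nu(s),\nu(s')\le n .
\end{equation}
Choose an integer $J>L$ so large that $\delta=L/J$ satisfies $(1-\delta)^2>r$. For $u\in\{0,\dots,J-1\}$, partition $t+\Gamma$ into blocks according to the value of $\lfloor(\nu(s)+u)/J\rfloor$. Let $N_u$ and $P_u=|N_u|$ be the block diagonal parts of $N$ and $P$. Then $\|N_u\|_{op}\le r$ and $0\le P_u\le I$. By~\eqref{eq:step}, a given non-zero entry is removed for fewer than $L$ values of $u$. Therefore
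\begin{equation}\label{eq:avg}
 (1-\delta)P\preceq\frac1J\sum_uP_u .
\end{equation}
Within one block, the index $n$ in~\eqref{eq:step} takes at most $J+L$ values. Since translations commute, each row of $N_u^k$ has at most $(2k+1)^{J+L}$ non-zero entries. Each row also has $\ell^2$-norm at most $r^k$. The Cauchy--Schwarz inequality and Schur's test give
\begin{equation}\label{eq:block}
 \||N_u^k|\|_{op}\le e_k:=(2k+1)^{(J+L)/2}\,r^k .
\end{equation}

\emph{Step 3: a contracting power.} Expand $(N_u+(N-N_u))^k$ and use $|N-N_u|=P-P_u$. This gives, for every $u$,
\begin{equation}\label{eq:split}
 |N^k|\preceq P^k-P_u^k+|N_u^k| .
\end{equation}
Let $y$ be a unit vector with non-negative entries, and put $\tau=\langle Py,y\rangle\in[0,1]$. By Step~1, $\langle P^ky,y\rangle\le\tau$ for $k\ge1$. By~\eqref{eq:avg}, some $u$ satisfies $\langle P_uy,y\rangle\ge(1-\delta)\tau$. Since $P_u\ge0$, Jensen's inequality for its spectral measure gives $\langle P_u^ky,y\rangle\ge(1-\delta)^k\tau^k$. Now~\eqref{eq:block} and~\eqref{eq:split} yield
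\[
 \langle|N^k|y,y\rangle\le\tau-(1-\delta)^k\tau^k+e_k\le1-\min\{\delta,(1-\delta)^{2k}\}+e_k=:\theta_k .
\]
For the second inequality, distinguish the cases $\tau\le1-\delta$ and $\tau>1-\delta$. Thus $\||N^k|\|_{op}\le\theta_k$. Because $r<(1-\delta)^2$, we have $\theta_k<1$ for some $k$ depending only on $L$ and $B/A$.

With this $k$, Step~1 gives $\||N^{jk+i}|\|_{op}\le\theta_k^j$ for all $i,j\ge0$. Hence
\[
 \||H^{-1}|\|_{op}\le\frac1{2B}\sum_{l\ge0}\||N^l|\|_{op}\le\frac{k}{2B(1-\theta_k)},
\]
and we may take $\kappa=k/(2-2\theta_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both cases the overlap is finite, so Proposition~\ref{pro:walnut} applies. For almost every $t$,
\begin{equation}\label{eq:neumann}
 S[t]^{-1}=\frac2{A+B}\sum_{j\ge0}\Big(I-\frac{2S[t]}{A+B}\Big)^j,
\end{equation}
where the $j$-th power has norm at most $q^j$, with $q=(B-A)/(B+A)$.

(i) Define $\omega_x(t)=S[t]^{-1}(t,t-x)$. These functions are measurable by~\eqref{eq:neumann}. As $S[t]$ depends only on the coset of $t$, the fibers of the family $\omega$ are the matrices $S[t]^{-1}$.

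In case (a), column $s$ of $C$ has exactly one non-zero entry for each $n$ with $g_n(s)\ne0$, so Lemma~\ref{lem:columns} applies. In case (b) we use Lemma~\ref{lem:rows}. Either way $\||S[t]^{-1}|\|_{op}\le\kappa/A$ almost everywhere, and Lemma~\ref{lem:fiber}(i) gives $\|\omega\|_{abs}\le\kappa/A$. So $\bW=\sum_x\omega_x\bT_x$ belongs to $\mathcal W$. The fibers of $\bW\bS-\bI$ vanish, and Lemma~\ref{lem:fiber}(ii) shows that $\bW=\bS^{-1}$.

(ii) We use polynomial approximation of the inverse, as in~\cite{DMS}. By~\eqref{eq:kernel}, the $j$-th power in~\eqref{eq:neumann} vanishes at $(s,s')$ when $\dist(s,s')>j$. The entries of $S[t]^{-1}$ at distance at least $k$ therefore come from the terms with $j\ge k$. These terms contribute a matrix of norm at most $\frac2{A+B}\frac{q^k}{1-q}=q^k/A$, which bounds the $\ell^2$-norm of each of its rows. Letting $k\to\infty$ gives the statement on the support of $\omega_x$. The statement on $\widetilde{g_{m,n}}$ then follows from (i).

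(iii) Apply (i) to $f=\bM_{mb_n}g_n$ and use $\bT_x\bM_{mb_n}=e^{-2\pi imb_nx}\bM_{mb_n}\bT_x$. The phase depends only on the class of $x$ modulo $p_n\ZZ$, and absolute convergence allows us to group the terms by classes. The estimate is (i) with $f=g_n$.
\end{proof}

\begin{Rem}
The definition of the weights $\omega_x$ and the estimate in (ii) use only finite overlap. They remain valid for the frame of Theorem~\ref{thm:sharp}. That example shows that exponential decay of the weights in the $\ell^2$ sense does not make the series converge absolutely. Its matrix $C$ has at most three non-zero entries in each row and each column, so it lies in the first case not covered by Lemmas~\ref{lem:columns} and~\ref{lem:rows}.
\end{Rem}

\section{Conclusion}\label{sec:concl}

The inverse of an NSG frame operator has an absolutely convergent Walnut-like representation for arbitrary frequency steps when the overlap is two. The same holds for any fixed number of consecutive overlapping windows when the supports cover at most two periods. An arbitrarily small violation of both limits can destroy the representation. For regular Gabor frames we also found the exact range of support lengths in which the canonical dual window always has compact support.

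Two quantitative questions remain. By Theorem~\ref{thm:main} and Example~\ref{ex:const}, the best constant $\kappa$ for overlap two lies in $[2,3]$, and we have not determined it. We also do not know whether the constant in case (b) must depend on $B/A$.

\begin{thebibliography}{99}

\bibitem{BCKOR} R.~Balan, J.~G.~Christensen, I.~A.~Krishtal, K.~A.~Okoudjou, J.~L.~Romero, Multi-window Gabor frames in amalgam spaces, Math. Res. Lett. 21 (2014); arXiv:1108.6108.

\bibitem{BDJHV} P.~Balazs, M.~D\"orfler, F.~Jaillet, N.~Holighaus, G.~Velasco, Theory, implementation and applications of nonstationary Gabor frames, J. Comput. Appl. Math. 236 (2011) 1481--1496.

\bibitem{Bol} H.~B\"olcskei, A necessary and sufficient condition for dual Weyl--Heisenberg frames to be compactly supported, J. Fourier Anal. Appl. 5 (1999) 409--419.

\bibitem{BCPT} E.~G.~Boman, D.~Chen, O.~Parekh, S.~Toledo, On factor width and symmetric $H$-matrices, Linear Algebra Appl. 405 (2005) 239--248.

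\bibitem{CKK} O.~Christensen, H.~O.~Kim, R.~Y.~Kim, Gabor windows supported on $[-1,1]$ and compactly supported dual windows, Appl. Comput. Harmon. Anal. 28 (2010) 89--103.

\bibitem{DGM} I.~Daubechies, A.~Grossmann, Y.~Meyer, Painless nonorthogonal expansions, J. Math. Phys. 27 (1986) 1271--1283.

\bibitem{DMS} S.~Demko, W.~F.~Moss, P.~W.~Smith, Decay rates for inverses of band matrices, Math. Comp. 43 (1984) 491--499.

\bibitem{DM1} M.~D\"orfler, E.~Matusiak, Nonstationary Gabor frames -- existence and construction, arXiv:1112.5262.

\bibitem{DM2} M.~D\"orfler, E.~Matusiak, Nonstationary Gabor frames -- approximately dual frames and reconstruction errors, arXiv:1301.1802.

\bibitem{FW} N.~J.~Fine, H.~S.~Wilf, Uniqueness theorems for periodic functions, Proc. Amer. Math. Soc. 16 (1965) 109--114.

\bibitem{Hol} N.~Holighaus, Structure of nonstationary Gabor frames and their dual systems, Appl. Comput. Harmon. Anal. 37 (2014); arXiv:1306.5037. Theorem numbers refer to the arXiv version.

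\bibitem{Hul} A.~Hulanicki, On the spectrum of convolution operators on groups with polynomial growth, Invent. Math. 17 (1972) 135--142.

\bibitem{IN} H.~Izeki, S.~Nayatani, Combinatorial harmonic maps and discrete-group actions on Hadamard spaces, Geom. Dedicata 114 (2005) 147--188.

\bibitem{KO} I.~A.~Krishtal, K.~A.~Okoudjou, Invertibility of the Gabor frame operator on the Wiener amalgam space, J. Approx. Theory 153 (2008); arXiv:0705.1335.

\bibitem{RVV} J.~L.~Romero, J.~T.~van Velthoven, F.~Voigtlaender, Invertibility of frame operators on Besov-type decomposition spaces, arXiv:1905.04934.

\bibitem{RS} A.~Ron, Z.~Shen, Generalized shift-invariant systems, Constr. Approx. 22 (2005) 1--45.

\bibitem{Sto} D.~T.~Stoeva, On compactly supported dual windows of Gabor frames, arXiv:2103.00927.

\bibitem{Tes} R.~Tessera, The inclusion of the Schur algebra in $B(\ell^2)$ is not inverse-closed, Monatsh. Math. 164 (2011) 115--118.

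\bibitem{Wal} D.~F.~Walnut, Continuity properties of the Gabor frame operator, J. Math. Anal. Appl. 165 (1992) 479--504.

\end{thebibliography}
\end{document}
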